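\documentclass[12pt,letterpaper]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}[thm]{Lemma}
\newtheorem*{clm1}{Claim 1}
\newtheorem*{clm2}{Claim 2}
\newtheorem*{clm3}{Claim 3}
\newtheorem*{clm4}{Claim 4}
\numberwithin{equation}{section}
\newcommand{\cP}{\mathcal P}

\title{Monochromatic Clique Decompositions:\\ An Elementary Proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $r_1,\dots,r_k\ge 3$ be integers, and let $R$ be the Ramsey number $R(r_1,\dots,r_k)$. Suppose that the edges of a $k$-edge-coloured graph of order $n$ are to be split into single edges and colour-$i$ copies of $K_{r_i}$, for $1\le i\le k$. Liu, Pikhurko and Sousa [``Monochromatic clique decompositions of graphs'', \emph{Journal of Graph Theory}, 80:287--298, 2015] proved that, for large $n$, the Tur\'an number $t_{R-1}(n)$ of parts always suffices, and that only the Tur\'an graph needs this many. We give a short proof of their theorem by an exchange argument. It quotes only the theorems of Tur\'an and of Erd\H os and Stone, and it makes no use of regularity, fractional packings, stability, or Gy\H ori's theorem on edge-disjoint cliques.
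\end{abstract}

\section{Introduction}\label{intro}

We consider finite simple graphs, and write $v(G)$ and $e(G)$ for the numbers of vertices and edges of a graph $G$. The \emph{Tur\'an graph} $T_q(n)$ is the complete $q$-partite graph of order $n$ whose parts differ in size by at most one. It has more edges than any other $q$-partite graph of order $n$, and we put $t_q(n)=e(T_q(n))$.

An \emph{$H$-decomposition} of $G$ splits $E(G)$ into copies of $H$ and single edges. Let $\phi(n,H)$ be the least number of parts that suffices for all graphs of order $n$. The identity $\phi(n,K_r)=t_{r-1}(n)$ is due to Erd\H os, Goodman and P\'osa~\cite{EGP66} for $r=3$, and to Bollob\'as~\cite{B76} for larger $r$. For any $H$ of chromatic number $r\ge3$, Pikhurko and Sousa~\cite{PS07} showed that $\phi(n,H)=t_{r-1}(n)+o(n^2)$. \"Ozkahya and Person~\cite{OP12} removed the error term for edge-critical $H$ and large $n$.

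In the coloured version of the problem, we are given a tuple of cliques $\mathcal C=(K_{r_1},\dots,K_{r_k})$ and a graph $G$ whose edges have colours from $\{1,\dots,k\}$. Call a clique of $G$ \emph{good} if, for some $i$, it has $r_i$ vertices and all its edges have colour $i$. A \emph{monochromatic $\mathcal C$-decomposition} splits $E(G)$ into good cliques and single edges. Let $\phi_k(n,\mathcal C)$ be the least number of parts that suffices for all $k$-edge-coloured graphs of order $n$. This function is governed by the \emph{Ramsey number} $R(r_1,\dots,r_k)$, the least $R$ for which every $k$-edge-coloured $K_R$ contains a good clique.

Liu and Sousa~\cite{LS14} treated the case $r_1=\dots=r_k=r$. They found $\phi_k(n,\mathcal C)$ for large $n$ when $r\ge4$ or $k\le3$, and found it asymptotically in the remaining cases. The full result was then obtained by Liu, Pikhurko and Sousa~\cite{LPS15}.

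\begin{thm}\label{main}\textup{\cite{LPS15}}
Fix $k\ge2$ and $3\le r_1\le\dots\le r_k$, and put $R=R(r_1,\dots,r_k)$ and $\mathcal C=(K_{r_1},\dots,K_{r_k})$. If $n$ is sufficiently large in terms of $r_1,\dots,r_k$, then
\[
\phi_k(n,\mathcal C)=t_{R-1}(n).
\]
Furthermore, a $k$-edge-coloured graph of order $n$ requires $t_{R-1}(n)$ parts if and only if it is $T_{R-1}(n)$, coloured so that it has no good clique.
\end{thm}

The proof in~\cite{LPS15} distinguishes two ranges of $m=e(G)-t_{R-1}(n)$. For small $m$, a theorem of Gy\H ori~\cite{G88,G91} provides more than $m/2$ edge-disjoint copies of $K_R$, which is enough. For $m=\Omega(n^2)$, the proof starts from Yuster's inequality~\cite{Y12} between covering and packing numbers. This rests on linear programming duality and on the theorem of Haxell and R\"odl~\cite{HR01}, and hence on the regularity lemma. Near-equality is then excluded by running Krivelevich's covering argument~\cite{K95} as an algorithm and comparing its output with the Erd\H os--Simonovits stability theorem. Edge-disjoint cliques above the Tur\'an number have since been studied by Balogh and Wigal~\cite{BW25} and by Bai, He, Ma and Yan~\cite{BHMY26}. However, the best bound valid for all $m$ is $(2/R-o(1))m$ copies of $K_R$. As $R\ge6$, the argument for the first range does not extend to the second.

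Here we give an elementary proof of Theorem~\ref{main} that treats all $m$ at once. We pack good cliques in stages, as many as possible in each stage. We then form a weighted graph from the uncovered edges, together with some covered edges of reduced weight, and apply a weighted form of Tur\'an's theorem to it.

The proof borrows several known ideas. Removing cliques through one vertex at a time goes back to~\cite{EGP66,B76}. Exchanges with triangles that share a single edge with a maximum packing are familiar from work on Tuza's conjecture; see Haxell~\cite{H99} and Chalermsook, Khuller, Sukprasert and Uniyal~\cite{CKSU20}. Tur\'an problems with edge weights $1$ and $1/2$ arise in Ramsey--Tur\'an theory~\cite{EHSS83}. To solve the one needed here, we use Tur\'an's deletion of a clique~\cite{T41}, the usual averaging over small vertex sets (see~\cite{ES83}), and the progressive induction of Simonovits~\cite{S68}.

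Section~\ref{proofsect} contains the upper bound and the case of equality. The lower bound comes from the construction in~\cite{LS14,LPS15}. Colour the complete graph on $\{1,\dots,R-1\}$ without creating a good clique, and give every edge between the $i$th and $j$th parts of $T_{R-1}(n)$ the colour of $ij$. A clique has at most one vertex in each part, so no clique is good. Any such colouring of $T_{R-1}(n)$ can only be decomposed into its $t_{R-1}(n)$ single edges.

\section{Proof of Theorem \ref{main}}\label{proofsect}

In this section we write $q=R-1$, so that $q\ge 2$. The following two classical results are the only ones that we quote in the proof.

\begin{thm}[Tur\'an \cite{T41}]\label{turan}
A $K_{q+1}$-free graph of order $n$ has at most $t_q(n)$ edges.
\end{thm}

\begin{thm}[Erd\H os and Stone \cite{ES46}]\label{stone}
Fix $s\ge1$ and $\varepsilon>0$. For large $n$, every graph of order $n$ with at least $\big(1-\frac1{q-1}+\varepsilon\big)\binom n2$ edges contains $T_q(qs)$.
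\end{thm}

A \emph{marked graph} is a graph $F$ in which each edge is declared to be either \emph{light} or \emph{solid}. Let $\ell(F)$ be the number of light edges. A clique of $F$ is \emph{firm} if no two of its light edges share a vertex. Our first lemma extends Tur\'an's theorem to marked graphs.

\begin{lm}\label{half}
If a marked graph $F$ of order $n$ has no firm $K_{q+1}$, then $e(F)-\frac12\ell(F)\le t_q(n)$.
\end{lm}

\begin{proof}
Give solid edges weight $1$ and light edges weight $\frac12$. We bound the total weight by induction on $n$, the case $n=0$ being trivial. Among the firm cliques of the largest order $y$, choose one, $Y$, with the fewest light edges. Then $1\le y\le q$.

Suppose that some $v\notin Y$ sends weight more than $y-1$ to $Y$. Then $v$ is adjacent to all of $Y$, and at most one of these edges is light. Since $Y+v$ is not firm, there is such a light edge $vu$, and $u$ lies in a light edge of $Y$. But then $Y-u+v$ is a firm clique with fewer light edges than $Y$, a contradiction.

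Hence the total weight is at most $t_q(n-y)+(y-1)(n-y)+\binom y2$. This is at most $t_q(n)$, since enlarging $y$ parts of $T_q(n-y)$ by one vertex each creates at least $(y-1)(n-y)+\binom y2$ new edges.
\end{proof}

In our application firm copies of $K_{q+1}$ may occur, but only in a restricted way. For an integer $d\ge1$, say that $F$ is \emph{$d$-blocked} if each light edge $e$ can be given a set $B_e$ of at most $d$ vertices, disjoint from $e$, so that
\begin{quote}
every firm $K_{q+1}$ contains some light edge $e$ together with a vertex of $B_e$.
\end{quote}
This property passes to induced subgraphs. The next lemma shows that it is enough for an exact result, once the weight of a light edge is lowered to $\frac25$.

\begin{lm}\label{blocked}
For every $d\ge1$ there is $n_0=n_0(q,d)$ such that the following holds. If $F$ is a $d$-blocked marked graph of order $n\ge n_0$ and $e(F)-\frac35\ell(F)\ge t_q(n)$, then $F=T_q(n)$ and $\ell(F)=0$.
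\end{lm}

\begin{proof}
Give solid edges weight $1$ and light edges weight $\frac25$. Put $s=7d$, and define the \emph{surplus} of $F$ to be
\[
\sigma(F)=e(F)-\tfrac35\ell(F)-t_q(v(F)).
\]
A $q$-partite $F$ has $\sigma(F)\le0$, with equality only for the Tur\'an graph with all edges solid. So it suffices to prove that $F$ is $q$-partite. We need two claims.

\begin{clm1}
There is $n_1=n_1(q,d)$ such that every $d$-blocked $F$ of order $n\ge n_1$ with $\sigma(F)\ge0$ contains a copy of $T_q(qs)$ made of solid edges.
\end{clm1}

Let $W$ be a uniformly random set of $N=\lfloor n^{1/4}\rfloor$ vertices. There are at most $dn^2$ triples $e\cup\{z\}$ with $e$ light and $z\in B_e$. The probability that $W$ contains one of them is at most $dn^2(N/n)^3=o(1)$. If it contains none, then Lemma~\ref{half} applies to $F[W]$. Each edge lies in $W$ with probability $\binom N2/\binom n2$, so taking expectations gives
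\begin{equation}\label{asymp}
e(F)-\tfrac12\ell(F)\le\left(\frac{t_q(N)}{\binom N2}+o(1)\right)\binom n2=t_q(n)+o(n^2).
\end{equation}
Together with $\sigma(F)\ge0$, this forces $\ell(F)=o(n^2)$. Thus $F$ has at least $\big(1-\frac1q-o(1)\big)\binom n2$ solid edges, and Claim~1 follows from Theorem~\ref{stone}.

\begin{clm2}
Let $F$ be $d$-blocked and not $q$-partite, and let $A$ be the vertex set of a copy of $T_q(qs)$ made of solid edges. Then $\sigma(F-A)\ge\sigma(F)+\frac15$.
\end{clm2}

Let $n=v(F)$, and let $A_1,\dots,A_q$ be the parts of the copy. We first observe that
\begin{itemize}
\item[$(*)$] for every edge $xy$ of $F$, there are at least two parts in each of which $x$ and $y$ have at most $d$ common solid neighbours.
\end{itemize}
Otherwise, we could pick a common solid neighbour in each of $q-1$ parts, avoiding $B_{xy}$ if $xy$ is light. With $x$ and $y$, these vertices would form a $K_{q+1}$ in which only $xy$ can be light, contradicting that $F$ is $d$-blocked.

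Write $w(v)$ for the total weight of the edges from $v$ to $A$. Let $V_i$ be the set of vertices joined by solid edges to all of $A\setminus A_i$. Then $A_i\subseteq V_i$, and $V_i$ is independent by $(*)$. In particular, $w(v)=(q-1)s$ for all $v\in V_i$. Since $F$ is not $q$-partite, some vertex lies in none of the sets $V_i$.

We show that every such vertex $v$ has $w(v)<(q-1)s$. If $v$ has no neighbour in some $A_i$, this follows from $v\notin V_i$. So let $v$ have a neighbour in every part, and call a part \emph{poor} if it contains at most $d$ solid neighbours of $v$. For each $i$, applying $(*)$ to an edge from $v$ to $A_i$ gives a poor part other than $A_i$. Hence at least two parts are poor. A poor part contributes at most $d+\frac25(s-d)<s/2$ to $w(v)$, so indeed $w(v)<(q-1)s$.

It follows that the edges meeting $A$ have total weight less than
\[
\binom q2s^2+(q-1)s(n-qs)=t_q(n)-t_q(n-qs).
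\]
All weights are multiples of $\frac15$, so Claim~2 holds.

\medskip
Now suppose that the graph $F$ of the lemma is not $q$-partite. By the two claims, we can delete $qs$ vertices and raise the surplus by at least $\frac15$. The new graph is $d$-blocked and has positive surplus, so it is not $q$-partite either. We may therefore continue until fewer than $n_1$ vertices remain. The surplus is then at least $(n-n_1)/(5qs)$ and at most $\binom{n_1}2$, which is impossible for large $n$.
\end{proof}

It remains to find a packing of good cliques to which Lemma~\ref{blocked} can be applied.

\begin{proof}[Proof of the upper bound and uniqueness in Theorem \ref{main}]
Put $r=r_k$ and $d=r^3$. Let $G$ be a $k$-edge-coloured graph with vertex set $\{1,\dots,n\}$, where $n\ge n_0(q,d)$. Assume that every monochromatic $\mathcal C$-decomposition of $G$ has at least $t_q(n)$ parts. We have to show that $G=T_q(n)$ and that $G$ has no good clique.

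The \emph{level} of a good clique is $0$ if it is a triangle, and is its smallest vertex otherwise. For $j=0,1,\dots,n$ in turn, call a good clique of level $j$ \emph{available} if it shares no edge with any member of $\cP_0\cup\dots\cup\cP_{j-1}$, and let $\cP_j$ be a largest family of pairwise edge-disjoint available cliques of level $j$. Put $\cP=\cP_0\cup\dots\cup\cP_n$. An edge of $G$ is \emph{uncovered} if it lies in no member of $\cP$.

The \emph{active} edges of a member of $\cP_j$ are all of its edges if $j=0$, and its edges at the vertex $j$ if $j\ge1$. Thus each member of $\cP$ has at least three active edges. Let $e$ be an active edge of a member of $\cP_j$. A \emph{substitute} for $e$ is an available clique of level $j$ that contains $e$ and no other edge covered by $\cP_j$. We call $e$ \emph{light} if some set $B_e$ of at most $d$ vertices, disjoint from $e$, meets every substitute for $e$. Otherwise, we call $e$ \emph{heavy}.

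\begin{clm3}
For every available clique $Q$ of level $j$, there is $M\in\cP_j$ such that $Q$ shares an edge with $M$ and contains every heavy edge of $M$.
\end{clm3}

Let $M_1,\dots,M_p$ be the members of $\cP_j$ that share an edge with $Q$, so that $0\le p\le\binom r2$. Suppose that each $M_i$ has a heavy edge $e_i\notin E(Q)$. Put $Q_0=Q$. For $i=1,\dots,p$, choose a substitute $Q_i$ for $e_i$ that avoids
\[
\big(V(Q_0)\cup\dots\cup V(Q_{i-1})\big)\setminus e_i.
\]
This is possible because $e_i$ is heavy and the displayed set has at most $pr\le d$ vertices. The only edge that $Q_i$ could share with an earlier $Q_h$ is $e_i$. But $e_i$ is not an edge of $Q_0$, nor of a substitute for any other edge $e_h$. Hence $Q_0,\dots,Q_p$ are pairwise edge-disjoint. They share no edge with the other members of $\cP_j$, so replacing $M_1,\dots,M_p$ by them enlarges $\cP_j$. This contradiction proves Claim~3.

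\medskip
In particular, no member of $\cP$ has two heavy edges, since a substitute for one of them would violate Claim~3. Suppose that $a$ members of $\cP$ have one heavy edge and $b$ members have none, and let $g$ be the number of uncovered edges. The members of $\cP$ and the uncovered edges decompose $G$, so
\begin{equation}\label{parts}
g+a+b\ge t_q(n).
\end{equation}

Let $F$ be the marked graph on $V(G)$ formed by the light edges and the uncovered edges, the latter being solid. Then $\ell(F)\ge2a+3b$.

\begin{clm4}
Every good clique $Q\subseteq F$ is available. If $Q$ has level $j$, then any two edges of $Q$ covered by $\cP_j$ have a common vertex.
\end{clm4}

Both statements are trivial for $j=0$. Let $j\ge1$, and suppose that an edge $e$ of $Q$ lies in some $M\in\cP_h$. Then $M$ has the same colour as $Q$, and hence the same order, so $h\ge1$. As a covered edge of $F$, the edge $e$ is active, so it contains the vertex $h$. Since $j$ is the smallest vertex of $Q$, we get $h\ge j$. Thus $Q$ is available, and all its edges covered by $\cP_j$ contain the vertex $j$. This proves Claim~4.

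\medskip
We draw two conclusions. First, let $F'\subseteq F$ consist of the uncovered edges and the light edges of the $a$ members that have a heavy edge. Suppose that $F'$ contains a good clique $Q$. It is available by Claim~4, so Claim~3 supplies a member $M$. Since $M$ has an edge in $F'$, it has a heavy edge, and this edge lies in $Q$. This is impossible, as $F'$ has no heavy edges. So $F'$ has no good clique, and by the definition of $R=q+1$ it is $K_{q+1}$-free. Theorem~\ref{turan} gives
\begin{equation}\label{heavy}
g+2a\le e(F')\le t_q(n).
\end{equation}

Second, $F$ is $d$-blocked. Indeed, a firm $K_{q+1}$ in $F$ contains a good clique $Q$, of level $j$ say. By Claim~4 and the maximality of $\cP_j$, at least one edge of $Q$ is covered by $\cP_j$. All such edges are light, and any two of them would have a common vertex. As $Q$ is firm, there is exactly one such edge $e$. Thus $Q$ is a substitute for $e$, and so it contains a vertex of $B_e$, as required.

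Finally, \eqref{parts} and \eqref{heavy} give $b\ge a$. Therefore
\[
e(F)-\tfrac35\ell(F)\ \ge\ g+\tfrac25(2a+3b)\ =\ g+a+b+\tfrac15(b-a)\ \ge\ t_q(n).
\]
By Lemma~\ref{blocked}, we have $F=T_q(n)$ and $\ell(F)=0$. Hence $\cP$ is empty and $G=F=T_q(n)$. By the maximality of the families $\cP_j$, the graph $G$ has no good clique.
\end{proof}

\noindent\textbf{Remark.} The same inequalities yield the stability statement noted at the end of~\cite{LPS15}. Suppose that \eqref{parts} holds only up to an error $o(n^2)$. The bound \eqref{asymp} is valid for every $d$-blocked graph, so $g+a+\frac32b\le t_q(n)+o(n^2)$. Hence $b=o(n^2)$, and then $a=o(n^2)$ by \eqref{heavy}. Deleting the $o(n^2)$ covered edges leaves a $K_R$-free graph with $t_{R-1}(n)-o(n^2)$ edges. By the Erd\H os--Simonovits stability theorem~\cite{S68}, such a graph differs from $T_{R-1}(n)$ in $o(n^2)$ edges, and so the same is true of $G$.

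\end{document}
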